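\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\e{\varepsilon}

\begin{document}

\title{Hermitian symmetric spaces of large rank\\ in least codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G/K$ be either $SO(2a)/U(a)$ or the complex Grassmannian
$SU(a+b)/S(U(a)\times U(b))$, where $a$ is large and $b/a$ is close
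to one. We prove that the least dimension of a Euclidean space into
which an open subset of $G/K$ can be isometrically immersed is
$\dim G$, and that in this dimension the only local isometric
immersion is the canonical one. This answers, for these spaces, a
question of Agaoka and Kaneda. We also show that the noncompact duals,
as well as the Siegel upper half-spaces of large rank, require a
codimension that exceeds their dimension by a fixed proportion.
\end{abstract}

The \emph{class number} of a Riemannian manifold $M^d$ is the least
$p$ for which some nonempty open subset of $M^d$ admits a smooth
isometric immersion into $\R^{d+p}$. A compact Hermitian symmetric
space $G/K$ is isometric to an adjoint orbit in the Lie algebra of
$G$. This \emph{canonical embedding} $f_0$ has codimension
$p_0=\dim K$, and it is one of the embeddings of symmetric $R$-spaces
described by Kobayashi \cite{Ko}.

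Agaoka and Kaneda asked whether Kobayashi's embeddings have the least
possible dimension; see \cite{AK2} and the survey \cite{AK7}. They
proved that this is so, even locally, for the quaternionic and Cayley
projective planes, for $Sp(a)$ and for $Sp(a)/U(a)$, and that these
embeddings are locally rigid \cite{AK2,AK3,AK5,AK6}. To our knowledge,
the last two are the only series of irreducible symmetric spaces of
unbounded rank whose class number has been determined. For estimates
in other cases see \cite{Ag,AK4,AK7}. Earlier, Tanaka \cite{Ta} had
studied the rigidity of $f_0$ among nearby global embeddings.

We consider the following three series of Kaehler manifolds, and set
$b=a$ for the last two:
$$
\begin{array}{llll}
 & M^d=G/K & d & p_0\\[.5ex]
\mathrm{(I)} & SU(a+b)/S(U(a)\times U(b)),\ a\leq b\quad & 2ab & a^2+b^2-1\\
\mathrm{(II)} & SO(2a)/U(a) & a(a-1)\quad & a^2\\
\mathrm{(III)} & Sp(a)/U(a) & a(a+1) & a^2
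\end{array}
$$
The general lower bound of Agaoka and Kaneda \cite{AK1} comes from
estimating the kernel of $\a(X,\cdot)$, where $\a$ is the second
fundamental form. It is at most $d-r$, where $r$ is the rank of $M^d$.
This suffices for (III), where $p_0=d-r$. But $p_0=d+(b-a)^2-1$ for (I)
and $p_0=d+a$ for (II), and in codimension $p\geq d$ there is no a
priori reason for $\a(X,\cdot)$ to have a kernel at all.

\begin{theorem}\label{main}
There is $\e>0$ with the following property. Let $M^d$ be a space of
the above list such that
\begin{equation}\label{range}
1/\e\leq a\leq b\leq(1+\e)a,
\end{equation}
and let $f\colon\Omega\to\R^{d+p}$ be an isometric immersion of a
nonempty connected open subset of $M^d$. Then $p\geq p_0$, and if
$p=p_0$ then $f$ is congruent to $f_0|_\Omega$.
\end{theorem}

Thus the class number of $SO(2a)/U(a)$ is $a^2$ for all large $a$,
and that of the Grassmannian is $a^2+b^2-1$ in the range
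\eqref{range}. For (III) the statement is contained in \cite{AK6}.
The rigidity is sharp, since in codimension $p_0+1$ one may compose
$f_0$ with a cylinder over a plane curve.

Theorem \ref{main} is a consequence of the next result, which covers a
wider range of codimensions as well as the noncompact duals.

\begin{theorem}\label{kernel}
There is $\e>0$ such that the following holds whenever \eqref{range}
is satisfied and $p\leq d+\e a^2$.
\begin{itemize}
\item[(i)] If $f\colon\Omega\to\R^{d+p}$ is an isometric immersion of a
nonempty open subset of $M^d$, then $p\geq p_0$ and, at any point
$x\in\Omega$, the subspace
$$
\Delta=\{Y\in T_xM\colon\a(JX,JY)=\a(X,Y)\;\text{for all}\;X\in T_xM\}
$$
has complex codimension at most $4(p-p_0)$.
\item[(ii)] No nonempty open subset of the noncompact dual of $M^d$
admits an isometric immersion into $\R^{d+p}$.
\end{itemize}
\end{theorem}

The starting point is an idea from the work of Chion and Dajczer
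\cite{CD} on real Kaehler submanifolds of codimension at most four.
They use that the bilinear form $(\a(X,Y),\a(X,JY))$ is flat in order
to split off a normal subspace on which $\a$ is of holomorphic type,
and to show that the remaining part of $\a$ has a large kernel. Here
the model is $f_0$, and flatness will show that the normal space
contains a copy of that of $f_0$. However, our codimension is far too
large for the usual nullity estimates to apply. We replace them by the
observation that $\a$ is flat \emph{up to an error of small rank} in
the direction of any tangent vector that is a matrix of small rank.

We do not compute $\e$. The question remains open for the spaces (I)
and (II) of small rank, and our method does not reach the Grassmannians
with $b/a$ far from one.

\section{The flat bilinear form}

The results of this section are consequences of the Gauss equation at
a single point, and they hold for all values of $a$, $b$ and $p$.

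Let $V$ be the space of complex $a\times b$ matrices in case (I), and
that of the skew-symmetric or symmetric $a\times a$ matrices in cases
(II) and (III), respectively. The Lie algebra of $G$ is
$\fk\oplus\fp\subset\mathfrak{u}(a+b)$, where
$$
\fp=\left\{\begin{pmatrix}0&z\\-z^*&0\end{pmatrix}\colon z\in V\right\}
$$
and $\fk$ consists of the skew-Hermitian matrices $\diag(A_1,A_2)$ that
have zero trace in case (I) and satisfy $A_2=-A_1^\top$ in the other
cases; see \cite{He}. Note that $\fk$ contains no nonzero scalar
matrix. The complexification of $\fp$ is $P=V^+\oplus V^-$, where $V^+$
and $V^-$ are the upper right and lower left blocks. They are the
eigenspaces of $J$ for $i$ and $-i$, and we identify their elements
with the corresponding blocks. We write
$$
\<X,Y\>=-\tr XY,\qquad \bar X=-X^*,\qquad |X|^2=\<X,\bar X\>.
$$

Set $\kappa=1$ for $M^d$ and $\kappa=-1$ for its dual. After a
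homothety, we identify the tangent space at the given point with $\fp$.
Let $N$ be the complexified normal space, and extend $\a$ and the inner
product complex bilinearly. The Gauss equation reads
\begin{equation}\label{gauss}
\<\a(X,Z),\a(Y,W)\>-\<\a(X,W),\a(Y,Z)\>=\kappa\<[X,Y],[Z,W]\>.
\end{equation}
Let $\a_X=\a(X,\cdot)\colon P\to N$, and denote by $\a_X^t$ its
transpose with respect to the bilinear inner products. Two equivalent
forms of \eqref{gauss} are
\begin{equation}\label{gauss1}
\a_Y^t\a_X-\a_X^t\a_Y=\kappa\ad[X,Y]|_P
\end{equation}
and
\begin{equation}\label{gauss2}
\<\a(X,Z),\a(Y,W)\>=\<\a(X,Y),\a(Z,W)\>+\kappa\<[X,W],[Z,Y]\>.
\end{equation}
Since $[V^+,V^+]=0$, the restriction of $\a$ to $V^+\times P$ is
\emph{flat}, that is,
\begin{equation}\label{flat}
\<\a(X,Z),\a(Y,W)\>=\<\a(X,W),\a(Y,Z)\>\quad\text{if }X,Y\in V^+.
\end{equation}
This is the complex version of the flat bilinear form in \cite{CD}.
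We also obtain from \eqref{gauss} that
\begin{equation}\label{norm}
|\a(X,\bar Y)|^2-|\a(X,Y)|^2=-\kappa\<[X,\bar X],[Y,\bar Y]\>
\quad\text{if }X,Y\in P.
\end{equation}
Multiplying the matrices, this becomes the familiar formula for the
bisectional curvature
\begin{equation}\label{bis}
|\a(X,\bar Y)|^2-|\a(X,Y)|^2=\kappa|[X,\bar Y]|^2
\quad\text{if }X,Y\in V^+.
\end{equation}

\begin{lemma}\label{pairing}
Let $X,Y\in V^+$ satisfy $\a(X,Y)=0$. If $Z,W\in V^-$ and $E\in V^+$
then
$$
\<\a(X,Z),\a(Y,W)\>=-\kappa\<[X,Z],[Y,W]\>\quad\text{and}\quad
\<\a(E,Y),\a(X,W)\>=0.
$$
\end{lemma}

\begin{proof}
The first equation follows from \eqref{flat} and then \eqref{gauss2}.
By \eqref{flat}, the left-hand side of the second one is
$\<\a(E,W),\a(X,Y)\>=0$.
\end{proof}

We write $V^\kappa$ for $V^+$ if $\kappa=1$ and for $V^-$ if
$\kappa=-1$. A property holds at a \emph{general} point of an
irreducible variety if it holds on a nonempty Zariski open subset.

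\begin{lemma}\label{polar}
Let $\mathcal{E}\subset V^+$ be an irreducible algebraic variety with
linear span $\A$, and let $X\in\mathcal{E}$ be general. If
$Y\in V^\kappa$ satisfies $\a(X,\bar Y)=0$ then $\a(\A,Y)=0$.
\end{lemma}

\begin{proof}
Take for $X$ a smooth point at which the rank of $\a_X|_{V^{-\kappa}}$
is maximal, and let $X(s)$ be a holomorphic parametrization with
$X(0)=X$. The kernels form a holomorphic vector bundle near $X$. Hence
there is a holomorphic map $W(s)\in V^{-\kappa}$ with $W(0)=\bar Y$ and
$\a(X(s),W(s))=0$. For either sign of $\kappa$, it follows from
\eqref{bis} that $\a(X(s),\overline{W(s)})=0$. Thus the holomorphic map
$$
(s,t)\mapsto\a\big(X(s),\overline{W(\bar t)}\big)
$$
vanishes along $t=\bar s$, and so it vanishes identically. For $t=0$
we get $\a(X(s),Y)=0$. Since $\mathcal{E}$ is irreducible, the vectors
$X(s)$ span $\A$.
\end{proof}

Given $U\in\fp$, let $\fk_U$ and $\fp_U$ be its centralizers in $\fk$
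and $\fp$, and set
$$
\rho(U)=\dim[\fk,U]=p_0-\dim\fk_U=d-\dim\fp_U.
$$
Take a maximal abelian subspace $\fa\subset\fp$ that contains $U$, so
that $\dim\fa=r$. Let $\Sigma_U$ be the set of restricted roots that
vanish at $U$. Then $\rho(U)$ is the number of positive roots outside
$\Sigma_U$, counted with multiplicity. We denote by $\sigma(U)$ the
number of those among them that are not orthogonal to the span of
$\Sigma_U$.

\begin{lemma}\label{subspace}
Let $L\subset\fp$ be a vector subspace, and let $U\in L$ be a point
where $\rho|_L$ is maximal. Then
$$
\dim(L\cap\fp_U)\leq r\quad\text{and}\quad
\dim L\leq r+\rho(U)-\sigma(U)/2.
$$
\end{lemma}

\begin{proof}
Let $\fz\subset\fa$ be the common kernel of the roots in $\Sigma_U$,
and let $W\in L$. We have the orthogonal splitting
$\fp=[\fk,U]\oplus\fp_U$. By the inverse function theorem, for small
$s$ we may write
$$
U+sW=e^{\ad k(s)}(U+Z(s)),
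$$
where $k(s)\in\fk\cap\fk_U^\perp$ and $Z(s)\in\fp_U$ are smooth and
vanish at $s=0$. Since $Z(s)$ is small and commutes with $U$, the
centralizer of $U+Z(s)$ in $\fp$ is $\fp_U\cap\fp_{Z(s)}$. By the
maximality of $\rho(U)$, the vector $Z(s)$ commutes with $\fp_U$, and
hence $Z(s)\in\fz$. Differentiating twice at $s=0$ gives
$$
W=[k',U]+Z'\quad\text{and}\quad 0=[k'',U]+[k',[k',U]]+2[k',Z']+Z''.
$$
The first equation shows that $L\cap\fp_U\subset\fz$, and that this
intersection is the kernel of the linear map
$W\in L\mapsto k'\in\fk\cap\fk_U^\perp$.

Take the inner product of the second equation with
$\xi\in\fa\cap\fz^\perp$. Since $[\fk,\fa]\perp\fa$, we obtain
$$
0=\<[k',U],[k',\xi]\>=\sum_{\mu>0}\mu(U)\mu(\xi)|k'_\mu|^2,
$$
where the $k'_\mu$ are the components of $k'$ in the root spaces. The
subspace $\fa\cap\fz^\perp$ is dual to the span of $\Sigma_U$. Hence,
for generic $\xi$, the sum is a quadratic form of rank $\sigma(U)$ on
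the $\rho(U)$-dimensional space $\fk\cap\fk_U^\perp$. A subspace on
which it vanishes has codimension at least $\sigma(U)/2$.
\end{proof}

The use of brackets to bound the kernel in the next result is due to
Agaoka and Kaneda \cite{AK1}.

\begin{lemma}\label{lower}
If $U\in\fp$ then $\rank\a_U\geq\rho(U)-r-(p_0-d)$.
\end{lemma}

\begin{proof}
Let $L=\fp\cap\ker\a_U$. By \eqref{gauss1} we have $[L,L]\subset\fk_U$.
Take $W\in L$ where $\rho|_L$ is maximal. By Lemma \ref{subspace}, the
kernel of $\ad W\colon L\to\fk_U$ has dimension at most $r$. Therefore
$d-\rank\a_U=\dim L\leq r+p_0-\rho(U)$.
\end{proof}

\section{A gap for the rank}

We prove Theorem \ref{kernel} by contradiction. If it fails for every
$\e$, there is a sequence of counterexamples, each at a given point,
such that
\begin{equation}\label{seq}
a\to\infty,\qquad b-a=o(a)\quad\text{and}\quad p\leq d+o(a^2).
\end{equation}
We pass to subsequences when convenient. In particular, the series and
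$\kappa$ are fixed. Observe that $d$ is of order $a^2$, that
$p_0=d+o(a^2)$ and that $(a-1)/2\leq r\leq a$.

From now on all objects depend on the term of the sequence, and we
discard finitely many terms when necessary. A matrix is \emph{thin} if
its rank is $o(a)$. A dimension or codimension is \emph{negligible} if
it is $o(a^2)$, and a linear map is \emph{negligible} if its rank is.
We write $\Phi\equiv\Psi$ if $\Phi-\Psi$ is negligible. This relation
is preserved by composition and transposition. Each statement below
holds for arbitrary sequences of the objects involved. Making the worst
choice at each term then shows that the estimates are uniform.

Multiplication by a thin matrix is a negligible map. If $X\in P$ is
thin then so is $[X,Y]$, and \eqref{gauss1} yields the approximate
flatness
\begin{equation}\label{almost}
\a_X^t\a_Y\equiv\a_Y^t\a_X\quad\text{if $X\in P$ is thin and $Y\in P$}.
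\end{equation}
The following facts are proved in the Appendix.

\begin{lemma}\label{matrices}
\begin{itemize}
\item[(i)] A variety of thin matrices with at most $a+b$ rows and
columns has negligible dimension. The general element of an irreducible
subvariety of $V$ of negligible codimension has rank $a-o(a)$.
\item[(ii)] If the map $z\in V\mapsto A_1z-zA_2$ is negligible, there
is $\lambda\in\C$ such that $A_1-\lambda I$ and $A_2-\lambda I$ are
thin.
\end{itemize}
\end{lemma}

\begin{proposition}\label{gap}
If $X\in P$ is thin then $\min\{\rank\a_X,\,d-\rank\a_X\}=o(a^2)$.
\end{proposition}

\begin{proof}
Set $\nu=\dim\ker\a_X$. The vectors in $\ker\a_X$ that commute with the
thin matrix $[X,\bar X]$ form a subspace of dimension $\nu-o(a^2)$. By
\eqref{norm} it is invariant under conjugation, and so it is the
complexification of a subspace $L\subset\fp$. Take $U\in L$ where
$\rho|_L$ is maximal.

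Since $\a(X,U)=0$, we have from \eqref{gauss2} that
$$
\<\a_XZ,\a_UW\>=\kappa\<[X,W],[Z,U]\>.
$$
Thus $\a_X^t\a_U$ is negligible. As $\dim\ker\a_X^t=p-d+\nu$, it follows
that $\rank\a_U\leq\nu+o(a^2)$. Together with Lemmas \ref{subspace} and
\ref{lower}, this gives
$$
\rho(U)-o(a^2)\leq\rank\a_U\leq\nu+o(a^2)\leq\rho(U)-\sigma(U)/2+o(a^2).
$$
Therefore
\begin{equation}\label{sigma}
\nu=\rho(U)+o(a^2)\quad\text{and}\quad\sigma(U)=o(a^2).
\end{equation}

The root system is of type $C_r$ or $BC_r$; see \cite{He}. The roots
$e_i\pm e_j$ have multiplicity $2$, $4$ or $1$ according to the series.
The remaining positive roots, $2e_i$ and possibly $e_i$, have
negligible total multiplicity by \eqref{seq}. We may assume that
$u_i=e_i(U)\geq 0$ for all $i$. Let $r_0$ be the number of indices with
$u_i=0$, and $r_1$ the number of those for which $u_i$ is positive and
repeated.

If $u_i=u_{i'}>0$ with $i\neq i'$, and $j\neq i,i'$, then
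$e_i+e_j\notin\Sigma_U$ is not orthogonal to $e_i-e_{i'}\in\Sigma_U$.
If $u_i=0<u_j$, then $e_i+e_j\notin\Sigma_U$ is not orthogonal to
$2e_i\in\Sigma_U$. Hence
$$
\sigma(U)\geq r_1(r-2)/2\quad\text{and}\quad\sigma(U)\geq r_0(r-r_0).
$$
By \eqref{sigma} we have $r_1=o(a)$ and $\min\{r_0,r-r_0\}=o(a)$. On the
other hand, counting roots gives
$$
\rho(U)\leq 8r(r-r_0)+o(a^2)\quad\text{and}\quad
d-\rho(U)\leq 8r(r_0+r_1)+o(a^2).
$$
The result now follows from \eqref{sigma}.
\end{proof}

To deal with the case when $\a_X$ is almost invertible, we use it to
turn the remaining $\a_Y$ into endomorphisms. This device goes back to
Cartan's treatment of flat forms, and it also underlies Strassen's
equations for the rank of a tensor \cite{St}.

\begin{proposition}\label{pencil}
Let $E,E'\in P$ be thin and assume that $\rank\a_E=d-o(a^2)$. Then there
is $\lambda\in\C$ such that $\a_{E'-\lambda E}$ is negligible.
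\end{proposition}

\begin{proof}
By \eqref{seq}, the kernel and cokernel of $\Phi=\a_E$ are negligible.
Thus there is $\Psi\colon N\to P$ with $\Psi\Phi\equiv I$ and
$\Phi\Psi\equiv I$. Set $\Lambda=\Psi\a_{E'}$ and $\Theta=\a_{E'}\Psi$.
By \eqref{almost} we have $\Phi^t\a_{E'}\equiv\a_{E'}^t\Phi$. Composing
with $\Psi^t$ on the left and $\Psi$ on the right gives
$\Theta\equiv\Theta^t$. Again by \eqref{almost}, for any $Y\in P$ we have
$$
\Phi^t\a_Y\Lambda\equiv\a_Y^t\Phi\Lambda\equiv\a_Y^t\a_{E'}
\equiv\a_{E'}^t\a_Y,
$$
and hence $\a_Y\Lambda\equiv\Theta\a_Y$. It follows that
$\a_Z^t\a_Y\Lambda\equiv\Lambda^t\a_Z^t\a_Y$. Then \eqref{gauss1} gives
\begin{equation}\label{commute}
\ad[Y,Z]\circ\Lambda\equiv\Lambda^t\circ\ad[Y,Z]\quad\text{on $P$, for any }Y,Z\in P.
\end{equation}

Define a symmetric bilinear form $\omega\colon P\times P\to\fk^\C$ by
$$
\omega(U,W)=[\Lambda U,W]-[U,\Lambda W].
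$$
Fix a regular element $Y\in\fp$. By \eqref{commute}, the scalar forms
$\<[Y,Z],\omega\>$ have negligible rank, and they depend linearly on
$Z\in P$. Let $P_1$ be the kernel of one of maximal rank. Then all of
them vanish on $P_1\times P_1$, since otherwise a small perturbation
would increase the rank; this is the argument of Flanders \cite{Fl} and
Moore \cite{Mo}. Thus $P_1$ has negligible codimension, and
$\omega(P_1,P_1)$ lies in the orthogonal complement of $[Y,P]$ in
$\fk^\C$. The latter has the negligible dimension $p_0-d+r$.

Write $\Lambda|_{V^+}=\Lambda^++\Lambda^-$, where $\Lambda^\pm$ takes
values in $V^\pm$. We first show that $\Lambda^-\equiv 0$. The cone
$$
\{U\in P_1\cap V^+\colon\omega(U,U)=0\}
$$
is defined by a negligible number of equations, so any irreducible
component of it has negligible codimension in $V^+$. Along the
component we have $[\Lambda^-U,U]=0$, and hence the matrix product
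$U(\Lambda^-U)$ vanishes. By Lemma \ref{matrices}, a general $U$ has
rank $a-o(a)$, and so $\Lambda^-U$ is thin. Thus $\Lambda^-$ maps the
component into a variety of negligible dimension. Its fibers lie in
translates of $\ker\Lambda^-$, which therefore has negligible
codimension.

Next take $W\in P_1\cap V^-$ of rank $a-o(a)$, and let $W'$ be the
$V^-$-component of $\Lambda W$. The vectors $U\in P_1\cap V^+$ with
$\omega(U,W)=0$ form a subspace of negligible codimension in $V^+$. They
satisfy $[\Lambda^+U,W]=[U,W']$, that is,
$$
(\Lambda^+U)W=UW'\quad\text{and}\quad W(\Lambda^+U)=W'U.
$$
Choose an $a\times b$ matrix $Q$ such that $WQ-I$ and $QW-I$ are thin.
Then $\Lambda^+$ differs by a negligible map from both $U\mapsto UW'Q$
and $U\mapsto QW'U$. By part $(ii)$ of Lemma \ref{matrices}, there is
$\lambda\in\C$ such that $W'Q-\lambda I$ is thin, and hence
$\Lambda^+\equiv\lambda I$.

We conclude that $\a_{E'-\lambda E}\equiv\Phi(\Lambda-\lambda I)$ is
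negligible on $V^+$, so its rank is at most $d/2+o(a^2)$. Since
$E'-\lambda E$ is thin, Proposition \ref{gap} completes the proof.
\end{proof}

\section{The proof of Theorem \ref{main}}

We keep the assumptions and conventions of the previous section. Let
$\mathcal{C}\subset V^+$ be the cone of matrices of rank at most one in
cases (I) and (III), and of rank at most two in case (II). It is
irreducible and spans $V^+$. Fix $E_0\in\mathcal{C}$ for which
$\rank\a_{E_0}$ is maximal. By Proposition \ref{gap}, we may assume that
either $\a_{E_0}$ is negligible or $\rank\a_{E_0}=d-o(a^2)$.

\begin{lemma}\label{product}
There are subspaces $\A\subset V^+$ of codimension at most one and
$\B\subset V^\kappa$ of negligible codimension such that $\a(\A,\B)=0$.
If $\a_{E_0}$ is negligible we may take $\A=V^+$.
\end{lemma}

\begin{proof}
If $\a_{E_0}$ is negligible, set $\mathcal{E}=\mathcal{C}$. Otherwise, by
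Proposition \ref{pencil} there is $\delta=o(a^2)$ such that the
algebraic set
$$
\{(E,\lambda)\in\mathcal{C}\times\C\colon\rank\a_{E-\lambda E_0}\leq\delta\}
$$
projects onto $\mathcal{C}$. Take an irreducible component with dense
projection, and let $\mathcal{E}$ be the closure of its image under
$(E,\lambda)\mapsto E-\lambda E_0$. In both cases, $\mathcal{E}$ is
irreducible, its span $\A$ satisfies $\A+\C E_0=V^+$, and $\a_X$ is
negligible for $X\in\mathcal{E}$. Now apply Lemma \ref{polar} with
$\B=\{Y\in V^\kappa\colon\a(X,\bar Y)=0\}$ for a general
$X\in\mathcal{E}$.
\end{proof}

\begin{lemma}\label{sign}
We have $\kappa=1$.
\end{lemma}

\begin{proof}
Suppose that $\kappa=-1$. Then $D=\A\cap\bar\B$ has negligible
codimension in $V^+$ and $\a(D,\bar D)=0$. Split the matrices into
$2\times 2$ blocks, the first diagonal block being of order $[a/2]$.
By part $(i)$ of Lemma \ref{matrices}, applied to each diagonal block,
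there are $X=\diag(x,0)$ and $Y=\diag(0,y)$ in $D$ of rank $a/2-o(a)$.
Since $[X,\bar Y]=0$ and $\a(X,\bar Y)=0$, we have from \eqref{bis} that
$\a(X,Y)=0$. For $Z=(z_{ij})\in\bar D$, equation \eqref{gauss2} then
gives
$$
0=\<[X,Z],[Z,Y]\>=2\tr(xz_{12}yz_{21}).
$$
A quadratic form on $V^-$ that vanishes on $\bar D$ has negligible
rank. But the rank of this one is at least $\rank x\cdot\rank y$.
Indeed, $z_{12}$ and $z_{21}$ are independent in case (I). In the other
cases $z_{21}=\pm z_{12}^\top$, and the form is represented, up to a
factor, by the symmetric matrix $x\otimes y$. This is a contradiction.
\end{proof}

We identify the subspace $\Delta$ in Theorem \ref{kernel} with
$\{Y\in V^+\colon\a(V^+,Y)=0\}$, and denote by $c$ its codimension
in $V^+$.

\begin{lemma}\label{large}
The codimension $c$ is negligible.
\end{lemma}

\begin{proof}
An element $k\in\fk^\C$ is orthogonal to $[\B,V^-]$ if and only if
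$[k,\B]=0$. By Lemma \ref{matrices}, such an element is the sum of a
scalar matrix and a thin one, and these elements form a space of
negligible dimension. Hence $[\B,V^-]$ has negligible codimension in
$\fk^\C$, and the same holds for $[\A,V^-]$.

By the first equation in Lemma \ref{pairing}, the inner product pairs
the spans of $\a(\A,V^-)$ and $\a(\B,V^-)$ with rank at least
$p_0-o(a^2)$. Therefore the span of $\a(\A,V^-)$ has negligible
codimension in $N$. By the second equation it is orthogonal to
$\a(E_0,\B)$, which thus has negligible dimension. It follows that
$\rank\a_{E_0}\leq d/2+o(a^2)$, and so $\a_{E_0}$ is negligible. Then
Lemma \ref{product} applies with $\A=V^+$, and $\B\subset\Delta$.
\end{proof}

It remains to turn this approximate information into an exact
inequality.
\vspace{1ex}

\noindent\emph{Proof of Theorem \ref{kernel}:}
By Lemma \ref{sign}, our sequence consists of counterexamples to part
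$(i)$. We show that $c\leq 4(p-p_0)$ for its late terms, which is a
contradiction.

Define linear maps $H\colon V^+\otimes V^-\to N$ and
$H_0\colon V^+\otimes V^-\to\fk^\C$ by
$$
H(X\otimes Z)=\a(X,Z)\quad\text{and}\quad H_0(X\otimes Z)=[X,Z].
$$
The map $H_0$ is onto. Set $\fs=H_0(\ker H)$ and $N'=H(\ker H_0)$.
Computing the rank of $(H,H_0)$ in two ways gives
$\rank H+\dim\fs=p_0+\dim N'$. Hence
\begin{equation}\label{count}
\dim N'\leq p-p_0+\dim\fs.
\end{equation}

For $E\in\mathcal{C}$ set $V_E=\{Y\in V^+\colon[E,\bar Y]=0\}$. The
conjugate linear map $Y\mapsto\a(E,\bar Y)$ takes $V_E$ into $N'$. If $E$
is general, its kernel lies in $\Delta$ by Lemma \ref{polar} applied to
$\mathcal{C}$. Thus the image of $V_E$ in $V^+/\Delta$ has dimension at
most $\dim N'$. If $E_1,E_2,E_3\in\mathcal{C}$ are nonzero and supported
on disjoint diagonal blocks of order one, or two in case (II), then
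$V_{E_1}+V_{E_2}+V_{E_3}=V^+$. Since $V_E$ depends continuously on
$E\neq 0$, this also holds for three nearby general points. By
\eqref{count},
\begin{equation}\label{upper}
c\leq 3(p-p_0)+3\dim\fs.
\end{equation}

We now bound $\dim\fs$. The kernel of $H$ is invariant under
$X\otimes Z\mapsto\bar Z\otimes\bar X$, so $\fs$ is the complexification
of $\fs\cap\fk$. By Lemma \ref{pairing} we have
$\<\fs,[\Delta,V^-]\>=0$, that is, $[\fs,\Delta]=0$. Lemmas
\ref{matrices} and \ref{large} give that any $k\in\fs\cap\fk$ has the
form
$$
k=\lambda I+\diag(B_1,B_2)
$$
with $B_1$ and $B_2$ thin. Being an eigenvalue of $k$, the number
$\lambda$ is purely imaginary, and hence the $B_i$ are skew-Hermitian.
In cases (II) and (III) we have $\lambda=0$ and $B_2=-B_1^\top$.

Given a family of such elements, let $F_1\subset\C^a$ and
$F_2\subset\C^b$ be the sums of the images of the $B_1$ and of the
$B_2$, and set $m=\max\{\dim F_1,\dim F_2\}$. If $z\in\Delta$ then
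$B_1z=zB_2$, and therefore
$$
zF_2\subset F_1\quad\text{and}\quad z^*F_1\subset F_2.
$$
In case (I), one of these inclusions imposes at least $m(a-m)$
independent linear conditions on $z$. In the other cases, $F_2$ is the
complex conjugate of $F_1$, and the first inclusion says that
$w^\top zv=0$ for $v\in F_2$ and $w\in F_2^\perp$. These are again
$m(a-m)$ independent conditions. Consequently,
\begin{equation}\label{support}
c\geq ma/2\quad\text{if }m\leq a/2.
\end{equation}
Since $c$ is negligible, no family has $a/4\leq m\leq a/2$. But adding
one element to a family increases $m$ only by $o(a)$. Hence $m<a/4$ for
the whole of $\fs\cap\fk$, and then $m=o(a)$ by \eqref{support}.

For this value of $m$ we have
$\fs\cap\fk\subset i\R I+\mathfrak{u}(F_1)\oplus\mathfrak{u}(F_2)$, so
$\dim\fs\leq 2m^2+1$. If $m=0$ then $\fs=0$, because $\fk$ contains no
nonzero scalar matrix. Thus $\dim\fs\leq 3m^2$ in any case. For the late
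terms of the sequence, \eqref{support} gives
$$
3\dim\fs\leq 9m^2\leq 18mc/a\leq c/4,
$$
and \eqref{upper} yields $c\leq 4(p-p_0)$. \qed
\vspace{2ex}

\noindent\emph{Proof of Theorem \ref{main}:}
Take $\e\leq 1$ as in Theorem \ref{kernel}. Then \eqref{range} implies
that $p_0\leq d+\e a^2$. If $p\leq p_0$, Theorem \ref{kernel} gives that
$p=p_0$ and that $\a$ vanishes on $V^+\times V^+$ at every point. Then
Lemma \ref{pairing} determines all the inner products
$\<\a(X,Y),\a(Z,W)\>$.

The same applies to $f_0$, whose second fundamental form
$\a_0(X,Y)=[JX,Y]$ spans the normal space $\fk$. Hence there is a unique
vector bundle isometry $\phi$ from the normal bundle of $f_0|_\Omega$
onto that of $f$ such that $\a=\phi\circ\a_0$, and it is smooth.

That $\phi$ is parallel follows from a standard argument, also used in
\cite{CD}. The endomorphisms $S(X)=\phi^{-1}\nabla^\perp_X\phi$ are
skew-symmetric, and by the Codazzi equations $S(X)\a_0(Y,Z)$ is
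symmetric in $X,Y,Z$. Given tangent vectors $X_1,\dots,X_5$, the number
$\<S(X_i)\a_0(X_j,X_k),\a_0(X_l,X_q)\>$, where the five indices are
distinct, therefore depends only on the set $\{l,q\}$. Denote it by
$s_{lq}$. Skew-symmetry gives
$$
s_{12}=-s_{34}=s_{15}=-s_{23}=s_{45}=-s_{12},
$$
and hence $S=0$. By the fundamental theorem of submanifolds, $f$ and
$f_0|_\Omega$ are congruent. \qed

\section{Appendix}

\noindent\emph{Proof of Lemma \ref{matrices}:}
$(i)$ The matrices of a given size, with at most $a+b$ rows and columns
and rank at most $s$, form a variety of dimension at most $2s(a+b)$. In
each of the three cases, the elements of $V$ of rank at most $a-s$ form
a variety of codimension at least $s(s-1)/2$. Both assertions follow.
\vspace{1ex}

\noindent$(ii)$ Let $v_1,\dots,v_s\in\C^b$ be a maximal family such that
the $2s$ vectors $v_i,A_2v_i$ are linearly independent, and let $F$ be
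their span. Set $s'=\min\{s,[a/4]\}$. Complete the vectors $v_i,A_2v_i$
with $i\leq s'$ to a basis by means of vectors $w_j$. If $z\in V$
annihilates $v_1,\dots,v_{s'}$ then
$$
(A_1z-zA_2)v_i=-zA_2v_i\quad\text{for }i\leq s'.
$$
For such $z$, the vectors $zA_2v_i$ can be prescribed arbitrarily in
case (I), and so can the numbers $w_j^\top zA_2v_i$ in cases (II) and
(III). Hence the given map has rank at least $s'(a-2s')\geq s'a/2$, and
thus $s=o(a)$.

By maximality, $A_2v\in F+\C v$ for any $v\notin F$. Applying this to $v$
and $v+w$ with $w\in F$ shows that $A_2w\in F+\C v$ for all $v\notin F$.
Hence $A_2F\subset F$, and every nonzero vector of $\C^b/F$ is an
eigenvector of the induced map. That map is therefore a scalar
$\lambda_2$, and $\rank(A_2-\lambda_2I)\leq 2s$. The same argument for
the transposed matrices gives $\lambda_1$ such that $A_1-\lambda_1I$ is
thin. Then $z\mapsto(\lambda_1-\lambda_2)z$ is negligible, and so
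$\lambda_1=\lambda_2$. \qed

\end{document}
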